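\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\bg}{\bar\gamma}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\large Occupation time fluctuations of inhomogeneous branching systems:\\[.1cm]
a short proof of the limit theorems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

Bojdecki, Gorostiza and Talarczyk found the occupation time fluctuation limits of the $(d,\alpha,\beta,\gamma)$-branching particle system in low, critical and high dimensions. Their argument expands the log-Laplace functional into a main term and several error terms, treats the arrangements of the parameters one by one, and uses characteristic functions for tightness. We give a short proof of all the cases. The log-Laplace functional is the integral of a non-negative function with an explicit majorant, which is homogeneous of degree $1+\beta$ in the test function. The limits follow by dominated convergence, with one choice of the space variable for each of the three ranges of dimensions. The same majorant bounds the tails of the increments and so gives tightness. The proof also yields functional convergence in low dimensions for $\gamma=d$, and it requires less initial density in several critical and high-dimensional cases. It applies as well to the corresponding superprocess.

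\medskip
\noindent{\bf AMS subject classifications:} Primary 60F17, Secondary 60J80, 60G52.\\
{\bf Key words:} Branching particle system, occupation time fluctuation, limit theorem, tightness, stable process, superprocess.

\section{Introduction}

The occupation time fluctuations of a critical branching system started from a Poisson state have three types of limits, according to whether the dimension is low, critical or high. For initial intensities that decay like a power, this trichotomy is the main result of Bojdecki, Gorostiza and Talarczyk \cite{BGT} (Theorems 2.1, 2.5 and 2.6; we follow the numbering of the arXiv version). The purpose of this paper is to prove it in a simpler way.

The model is the following. Particles in $\R^d$ perform independent symmetric $\alpha$-stable L\'evy motions, $0<\alpha\le2$. Each one branches at rate $V>0$, with offspring generating function $s+(1-s)^{1+\beta}/(1+\beta)$, $0<\beta\le1$. The initial configuration is Poisson with intensity $H_T\mu_\gamma$, where $H_T>0$ and
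$$\mu_\gamma(dx)=\frac{dx}{1+|x|^\gamma},\qquad\gamma\ge0 .$$
If $N_s$ is the counting measure of the particles at time $s$, the object of study is
\begin{equation}\label{XT}
X_T(t)=\frac1{F_T}\int_0^{Tt}(N_s-EN_s)\,ds,\qquad t\ge0,
\end{equation}
as $T\to\infty$, for a suitable norming $F_T$.

Fixed-time limits for the superprocess with Lebesgue initial measure go back to Iscoe \cite{I}. The homogeneous particle system was treated in \cite{BGT1,BGT2} for $\beta=1$ and in \cite{BGT3,BGT4} for $\beta<1$. High density and finite intensity measures, which include $\gamma>d$, appear in \cite{BGT6}. These papers rest on the space-time method of \cite{BGR}, which is still used for related models, e.g., in \cite{KLS}. A different approach, for finite variance branching on the lattice, is given in \cite{BZ}. We know of no proof for $0<\gamma\le d$ other than that of \cite{BGT}.

In \cite{BGT} the log-Laplace functional is written as a combination of three integrals $I_1,I_2,I_3$, and $I_3$ is controlled by two further iterated integrals $J_1,J_2$. These are estimated anew in each case, largely by the H\"older and Young inequalities. Tightness is a separate argument with characteristic functions, because Laplace transforms were thought unsuitable for that purpose (see the proof of Proposition 3.3 in \cite{BGT3}). For several cases only an outline is given.

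Three observations remove most of this work.
\begin{enumerate}
\item The solution of the non-linear equation lies between $0$ and the solution of the linear one. It is therefore enough to show that the two are close pointwise, or in measure. Dominated convergence does the rest, and no error integrals have to be estimated.
\item The solution $v$ is at most $1$, so $v\le v^\beta$. This turns the term produced by the particle motion into one with the same homogeneity as the branching term. A single majorant then serves for both, and it does not involve $H_T$.
\item The function $e^{-z}-1+z$ is non-negative, and it is at least $e^{-1}$ for $|z|\ge1$. Hence the Laplace transform of a centered variable controls \emph{both} tails, and the same majorant gives tightness.
\end{enumerate}
In the critical and high dimensions we integrate in time first. The dependence on $\gamma$ is then contained in one lemma on the mean occupation density.

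Some ingredients are not ours. The log-Laplace identity is the standard one (see \cite{BGT3}, Lemma 3.1), and we recall its derivation. The logarithmic change of variables in the critical dimension is used in \cite{BGT}, and the tightness criterion is the one used in \cite{BGT3}. The third observation is a Laplace version of the classical truncation inequality for characteristic functions. No limit theorem or estimate from the papers above is assumed; the general facts on weak convergence that we need are stated in Section 3.1. The results of \cite{BGT} on dependence exponents, local extinction and ergodicity are separate from the trichotomy and are not considered here.

\medskip
We use the following notation.

$\cS=\cS(\R^d)$ is the Schwartz space, $\cS'$ is its dual, and $\langle\cdot,\cdot\rangle$ stands for duality or integration. Lebesgue measure is $\lambda$, and a measure is identified with its density when it has one.

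$p_t$ and $\cT_t$ are the transition density and the semigroup of the motion. For $d>\alpha$, $G=\int_0^\infty\cT_t\,dt$ is convolution with $C_{\alpha,d}|x|^{\alpha-d}$.

$\Rightarrow_C$ is convergence in law in $C([0,\tau],\cS')$ for every $\tau>0$, and $\Rightarrow_f$ is convergence of finite-dimensional distributions.

$X_T\Rightarrow_iX$ means that for every $\tau>0$ the random elements $\Phi\mapsto\int_0^\tau\langle X_T(t),\Phi(\cdot,t)\rangle dt$ of $\cS'(\R^{d+1})$ converge in law to the one defined by $X$. We write $\Rightarrow_{f,i}$ if both $\Rightarrow_f$ and $\Rightarrow_i$ hold.

Constants $C$ may depend on the parameters, on $\tau$ and on the test functions, but not on $T$. The letters $K,K_0,K_1$ denote positive numbers depending only on $d,\alpha,\beta,\gamma,V$.

The theorems are stated in Section 2 and proved in Section 3.

\section{Results}

Put
$$q=1+\beta,\qquad \bg=\gamma\wedge d,\qquad b=q(d-\alpha),\qquad\sigma=(\bg-\alpha)^+,\qquad
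k(T)=\begin{cases}1\vee\log T,&\gamma=d,\\1,&\gamma\ne d.\end{cases}$$
The dimension is called low, critical or high if $d$ is, respectively, smaller than, equal to or larger than
$$d_c=\frac{\alpha(2+\beta)-\bg\vee\alpha}{\beta}.$$
For $\gamma\ge d$ this amounts to comparing $d$ with $\alpha(2+\beta)/(1+\beta)$. Note that
\begin{equation}\label{dc}
\beta(d-d_c)=b+\sigma-d .
\end{equation}

Let $M$ be the independently scattered $q$-stable random measure on $\R^{d+1}$ with Lebesgue control measure and skewness $1$. Thus, for $f\in L^q$,
$$E\exp\Big\{i\!\int f\,dM\Big\}=\exp\Big\{-\!\int|f|^q\Big(1-i\,{\rm sgn}(f)\tan\frac{\pi q}2\Big)\Big\},$$
and for non-negative $f\in L^q$,
\begin{equation}\label{lapM}
\log E\exp\Big\{-\!\int f\,dM\Big\}=\frac1{|\cos(\pi q/2)|}\int f^q
\end{equation}
(see \cite{ST}, Chapter 3 and Proposition 1.2.12). The low-dimensional limits are
\begin{align*}
\xi_t&=\int_{[0,t]\times\R^d}\Big(\int p_r(x-y)|y|^{-\gamma}dy\Big)^{1/q}\int_r^tp_{u-r}(x)\,du\;M(dr\,dx),\\
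\zeta_t&=\int_{[0,t]\times\R^d}p_r(x)^{1/q}\int_r^tp_{u-r}(x)\,du\;M(dr\,dx).
\end{align*}

\begin{theorem}\label{low}
Let $d<d_c$,
\begin{equation}\label{lowcond}
F_T^q=H_TT^{2+\beta-(d\beta+\bg)/\alpha}k(T)\qquad\text{and}\qquad
\lim_{T\to\infty}\frac{T^{1-(d-\bg)\beta/\alpha}}{(H_Tk(T))^\beta}=0 .
\end{equation}
(a) If $\gamma<d$, then $\xi$ is well defined and $X_T\Rightarrow_CK\lambda\xi$.\\
(b) If $\gamma\ge d$, then $\zeta$ is well defined and $X_T\Rightarrow_CK\lambda\zeta$.
\end{theorem}

For the other dimensions define
$$D_T=\begin{cases}T^{1-\gamma/\alpha},&\gamma<\alpha,\\ \log T,&\gamma=\alpha,\\ 1,&\gamma>\alpha,\end{cases}
\qquad\qquad
\Lambda(t)=\begin{cases}t^{(1-\gamma/\alpha)^+},&t>0,\\0,&t=0.\end{cases}$$
The measure $d\Lambda$ gives mass $\Lambda(t)-\Lambda(s)$ to $[s,t)$; it is $\delta_0$ if $\gamma\ge\alpha$. Let $S$ be the real L\'evy process such that $S(1)$ has the law of $M([0,1]^{d+1})$.

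\begin{theorem}\label{crit}
Let $d=d_c$, $F_T^q=H_TD_Tk(T)\log T$, and
\begin{equation}\label{critcond}
\lim_{T\to\infty}F_T^{-\beta}\,T^{\theta\sigma/\alpha}\log T=0\qquad\text{for every }\theta\in(0,1).
\end{equation}
Then $X_T\Rightarrow_{f,i}K\lambda\,S(\Lambda(\cdot))$.
\end{theorem}

Let $\nu=\lambda$ if $\gamma\le\alpha$, and $\nu=G\mu_\gamma$ if $\gamma>\alpha$. Let $c_\beta=1$ if $\beta=1$, and $c_\beta=0$ otherwise.

\begin{theorem}\label{high}
Let $d>d_c$ and $F_T^q=H_TD_T\to\infty$. Then $X_T\Rightarrow_{f,i}X$, where $X$ is the $\cS'$-valued process with $X(0)=0$ and independent increments such that, for $0\le s\le t$,
\begin{multline}\label{highlaw}
\log Ee^{i\langle X(t)-X(s),\varphi\rangle}\\
=-K(\Lambda(t)-\Lambda(s))\int\Big[V|G\varphi|^q\Big(1-i\,{\rm sgn}(G\varphi)\tan\frac{\pi q}2\Big)+2c_\beta\,\varphi\,G\varphi\Big]d\nu .
\end{multline}
\end{theorem}

\begin{remark}\label{compare}{\rm
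(a) Theorem \ref{low} contains Theorem 2.1 of \cite{BGT}. For $\gamma=d$ only $\Rightarrow_{f,i}$ is proved there.

(b) Theorem \ref{crit} contains Theorem 2.5 of \cite{BGT}. The process $S(\Lambda(\cdot))$ is the one called $\eta$ there if $\gamma<\alpha$, and $\vartheta$ if $\gamma\ge\alpha$. The five cases of that theorem are as follows.
$$\begin{array}{lll}
\text{case}&F_T^q/H_T&\text{hypothesis in \cite{BGT}}\\ \hline
\gamma<\alpha&T^{1-\gamma/\alpha}\log T\quad&H_T\ge1\\
\gamma=\alpha&(\log T)^2&(\log T)^{1-\beta}H_T^{-\beta}\to0\\
\alpha<\gamma<d\quad&\log T&T^{q\sigma/\alpha}H_T^{-\beta}(\log T)^{-1-\beta}\to0\\
\gamma=d&(\log T)^2&TH_T^{-\beta}(\log T)^{-1-2\beta}\to0\\
\gamma>d&\log T&TH_T^{-\beta}\to0
\end{array}$$
Raising (\ref{critcond}) to the power $q$ shows that each hypothesis implies it. Indeed, $\sigma=0$ in the first two rows. In the other three $\sigma>0$, so the logarithms are immaterial because $\theta<1$, and in the last two $q\sigma=\alpha$.

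(c) Theorem \ref{high} contains Theorem 2.6 of \cite{BGT}, which assumes $H_T\ge1$ for $\gamma\le\alpha$ and $TH_T^{-\beta}\to0$ for $\gamma>\alpha$. In the latter case $H_T\to\infty$ turns out to be enough.}
\end{remark}

Finally, we recover Theorem 2.11 of \cite{BGT}.

\begin{theorem}\label{super}
Replace $N$ in (\ref{XT}) by the superprocess with $\alpha$-stable motion, branching mechanism $z\mapsto(V/q)z^q$ and initial measure $H_T\mu_\gamma$. Then Theorems \ref{low}, \ref{crit} and \ref{high} hold, with $c_\beta$ replaced by $0$.
\end{theorem}

\section{Proofs}

Fix $\tau>0$ and write
$$c=V/q,\qquad\ell=T^{1/\alpha},\qquad A_T=F_T^q/H_T,\qquad m_s=\cT_s\mu_\gamma .$$
Thus $EN_s=H_Tm_s$, $0<m_s\le1$, and in all three theorems $A_T$ is a function of $T$ which does not involve $H_T$.

\subsection{Scheme of proofs}

A \emph{test function} is a measurable function $\psi=\psi_r(y)$ such that $0\le\psi_r(y)\le\varphi(y)\one_{[0,\tau)}(r)$ for some $\varphi\in\cS$. It is a \emph{step function} if it is a finite sum $\sum_j\varphi_j(y)\one_{[s_j,t_j)}(r)$ with $0\le\varphi_j\in\cS$. Put
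$$Z_T(\psi)=\frac1{F_T}\int_0^{T\tau}\langle N_s-EN_s,\psi_{s/T}\rangle\,ds .$$
For a step function this is $\sum_j\langle X_T(t_j)-X_T(s_j),\varphi_j\rangle$. For $f=f_r(y)$ define
$$(U_Tf)_r=T\int_r^\tau\cT_{T(u-r)}f_u\,du,\qquad I_T(f)=\frac T{A_T}\int_0^\tau\!\!\int m_{Tr}(y)f_r(y)\,dy\,dr .$$
The functions $g,Q,w,R$ in the next lemma depend on $T$ and $\psi$, which we do not indicate.

\begin{lemma}\label{basic}
Let $\psi$ be a test function, $g=U_T\psi$ and $Q=cg^q+\psi g^\beta$. There is a function $w$ such that, with $R=cw^q+F_T^{\beta-1}\psi w$,
\begin{gather}
0\le w\le g,\qquad cw^q\le R\le cw^q+\psi g^\beta\le Q,\label{sand}\\
g-w=F_T^{-\beta}\,U_TR,\label{eqn}\\
\log Ee^{-Z_T(\psi)}=I_T(R).\label{loglap}
\end{gather}
Moreover,
\begin{equation}\label{tail}
P(|Z_T(\psi)|\ge\delta)\le5\,\delta^{-q}I_T(Q),\qquad\delta>0 .
\end{equation}
\end{lemma}

\pf Let $N^y$ be the system started from one particle at $y$, and let
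$$v_r(y)=1-E\exp\Big\{-\frac T{F_T}\int_r^\tau\langle N^y_{T(u-r)},\psi_u\rangle\,du\Big\}\in[0,1].$$
Conditioning on the first branching gives a Feynman--Kac representation of $1-v$, with killing rate $V+\psi/F_T$, source $V(1-v+v^q/q)$ and terminal value $1$. In integral form,
$$1-v=1+U_T\big[V(1-v+v^q/q)-(V+\psi/F_T)(1-v)\big],$$
that is,
\begin{equation}\label{veq}
v=U_T\big[\psi(1-v)/F_T-cv^q\big].
\end{equation}
For $w=F_Tv$ this is (\ref{eqn}), and hence $w\le g$. Since $v\le1$, we have $F_T^{\beta-1}w=v^{1-\beta}w^\beta\le g^\beta$, which proves (\ref{sand}). By the Poisson formula and (\ref{eqn}),
$$\log Ee^{-Z_T(\psi)}=\frac{H_T}{F_T}\langle\mu_\gamma,g_0-w_0\rangle=\frac{H_T}{F_T^q}\langle\mu_\gamma,(U_TR)_0\rangle=I_T(R).$$

To prove (\ref{tail}), put $Z=Z_T(\psi)/\delta$ and $x=\delta^{-q}I_T(Q)$. We may assume $x\le1$. As $Q$ is homogeneous of degree $q$ in $\psi$, (\ref{sand}) and (\ref{loglap}) applied to $\psi/\delta$ give $Ee^{-Z}\le e^x$. Since $EZ=0$,
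$$e^{-1}P(|Z|\ge1)\le E(e^{-Z}-1+Z)\le e^x-1\le(e-1)x,$$
and $e(e-1)<5$.\qed

We will use four general facts.

\smallskip
\noindent(F1) {\it If $Y_T,Y$ are random vectors in $\R^n$ and $Ee^{-z\cdot Y_T}\to Ee^{-z\cdot Y}<\infty$ for all $z\in[0,\infty)^n$, then $Y_T\to Y$ in law.} Indeed, multiply the laws by $e^{-(y_1+\dots+y_n)}$ and normalize. The new moment generating functions converge near $0$, so the new laws converge weakly \cite{Cu}. Hence the original laws converge vaguely, and their limit is a probability measure.

\smallskip
\noindent(F2) {\it Random elements of $\cS'(\R^n)$, or of a finite product of such spaces, converge in law to a random element of that space if their characteristic functionals converge pointwise to its characteristic functional} \cite{Fe}.

\smallskip
\noindent(F3) {\it Let $X_T$ be continuous $\cS'$-valued processes with $X_T(0)=0$ and $X_T\Rightarrow_fX$. Suppose that for each $\tau>0$ and $\varphi\in\cS$ there are $\epsilon>0$ and a continuous increasing function $\phi$ such that
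$$P(|\langle X_T(t)-X_T(s),\varphi\rangle|\ge\delta)\le\delta^{-q}(\phi(t)-\phi(s))^{1+\epsilon}$$
for all $T$, $\delta>0$ and $0\le s\le t\le\tau$. Then $X$ has a continuous version and $X_T\Rightarrow_CX$} (\cite{Bi}, Theorem 12.3, and \cite{Mi}).

\smallskip
\noindent(F4) {\it If measurable real processes $Y_T$ on $[0,\tau]$ converge to a measurable process $Y$ in finite-dimensional distributions, and $\sup_{T,t}E|Y_T(t)|^{q'}<\infty$ for some $q'\in(1,2]$, then $\int_0^\tau Y_T\,dt\to\int_0^\tau Y\,dt$ in law} \cite{CK}. To see this, sample the processes at $n$ independent uniform times. The resulting averages converge in law for fixed $n$. By the von Bahr--Esseen inequality \cite{BE}, they approximate the integrals with an error whose moment of order $q'$ is $O(n^{1-q'})$, uniformly in $T$ and also for $Y$.

\begin{lemma}\label{reduce}
Let $X$ be an $\cS'$-valued process with $X(0)=0$. Suppose that for every $\tau$ and every step function $\psi=\sum_j\varphi_j\one_{[s_j,t_j)}$,
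$$\limsup_{T\to\infty}I_T(Q)<\infty,\qquad\lim_{T\to\infty}I_T(R)=\log E\exp\Big\{-\sum_j\langle X(t_j)-X(s_j),\varphi_j\rangle\Big\}.$$
Then $X_T\Rightarrow_fX$. If $X$ is measurable, then also $X_T\Rightarrow_iX$.
\end{lemma}

\pf Any bounded, rapidly decreasing function $f$ is dominated in absolute value by an element of $\cS$: convolve $y\mapsto\sup_{|z-y|\le1}|f(z)|$ with a smooth probability density supported in the unit ball. In particular, each element of $\cS$ is a difference of two non-negative ones. So (\ref{loglap}), (F1) and (F2) give $\Rightarrow_f$.

Given $\Phi\in\cS(\R^{d+1})$, choose $\varphi\in\cS$ with $|\Phi(\cdot,t)|\le\varphi$ for all $t$. We have
$$Y_T(t):=\langle X_T(t),\Phi(\cdot,t)\rangle=Z_T(\Phi^+(\cdot,t)\one_{[0,t)})-Z_T(\Phi^-(\cdot,t)\one_{[0,t)}).$$
Both test functions are at most $\varphi\one_{[0,\tau)}$, and $Q$ increases with $\psi$. By (\ref{tail}), $P(|Y_T(t)|\ge\delta)\le C\delta^{-q}$ for all $t\le\tau$ and all large $T$. Now apply (F4) with $1<q'<q$, and then (F2).\qed

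\subsection{Auxiliary estimates}

The scaling $p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x)$ and the standard bound $p_1(x)\le C(1+|x|)^{-d-\alpha}$ give $p_t(x)\le C(t^{1/\alpha}\vee|x|)^{-d}$.

\begin{lemma}\label{kernel}
Let $0\le a\le d$ and $0\le f(x)\le|x|^{-a}$. If $a=d$, assume also $\int f\le1$. Then $\cT_tf(y)\le C(t^{1/\alpha}\vee|y|)^{-a}$, with $C$ independent of $f$.
\end{lemma}

\pf Let $L=(t^{1/\alpha}\vee|y|)/2$. On $\{|x|\le L\}$ we have $p_t(y-x)\le CL^{-d}$, and the integral of $f$ over this ball is at most $CL^{d-a}$. Outside it, $f\le L^{-a}$.\qed

For $0\le\varphi\in\cS$ it follows that $\cT_t\varphi(y)\le C(1\vee t^{1/\alpha}\vee|y|)^{-d}$. Since $\ell^d\,\cT_{Tr}\varphi(\ell x)=\int p_r(x-z/\ell)\varphi(z)dz$, we have
\begin{equation}\label{phi}
\ell^d\,\cT_{Tr}\varphi(\ell x)\le C(r^{1/\alpha}\vee|x|)^{-d},\qquad\lim_{T\to\infty}\ell^d\,\cT_{Tr}\varphi(\ell x)=p_r(x)\langle\lambda,\varphi\rangle .
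\end{equation}
If $d>\alpha$, integration in time gives
\begin{equation}\label{Gphi}
G\varphi(y)\le C(1+|y|)^{\alpha-d},\qquad\lim_{\ell\to\infty}\ell^{d-\alpha}G\varphi(\ell\omega)=C_{\alpha,d}\langle\lambda,\varphi\rangle\quad\text{for }|\omega|=1 .
\end{equation}

Next we rescale the initial measure. For $T\ge1$ put
$$\rho(T)=T^{-\bg/\alpha}k(T),\qquad\mu^T(x)=\frac1{\rho(T)(1+|\ell x|^\gamma)}\le|x|^{-\bg},\qquad m^T_r=\cT_r\mu^T,$$
so that
\begin{equation}\label{mscale}
m_{Tr}(\ell x)=\rho(T)\,m^T_r(x).
\end{equation}
If $\gamma<d$, then $\mu^T$ increases to $\mu^\infty=K_0|x|^{-\gamma}$, where $K_0=1$ for $\gamma>0$ and $K_0=1/2$ for $\gamma=0$. If $\gamma\ge d$, then $\mu^T(x)\to0$ for $x\ne0$, while the mass $\mu^T(|x|\le\epsilon)=\mu_\gamma(|x|\le\epsilon\ell)/k(T)$ tends to a number $K_0>0$ independent of $\epsilon$. In that case we put $\mu^\infty=K_0\delta_0$. In both cases
\begin{equation}\label{muconv}
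\langle\mu^T,f\rangle\to\langle\mu^\infty,f\rangle<\infty
\end{equation}
for each $f\ge0$ which is continuous at $0$ and integrable against $|x|^{-\bg}$ outside every neighborhood of $0$.

Apply Lemma \ref{kernel} to the restriction of $\mu^T$ to the unit ball, and use $\mu^T\le1$ elsewhere. Together with (\ref{muconv}) this gives
\begin{equation}\label{m}
m^T_r(x)\le C+C(r^{1/\alpha}\vee|x|)^{-\bg},\qquad\lim_{T\to\infty}m^T_r(x)=\pi_r(x):=p_r*\mu^\infty(x).
\end{equation}
In particular $m_s\le C\rho(s)$ for $s\ge1$. If $\gamma<d$, the convergence in (\ref{m}) is locally uniform in $x$ by Dini's theorem, and $m^T_1(x)\le\pi_1(x)\le C(1\vee|x|)^{-\gamma}$ by Lemma \ref{kernel}.

The last estimate concerns the mean occupation density $W_t(y)=\int_0^tm_s(y)\,ds$. It is needed only in the critical and high dimensions.

\begin{lemma}\label{W}
Let $d>\alpha$, $\gamma\ge0$, $T\ge e$ and $t>0$.

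(a) $W_{T\tau}(y)\le CD_T(1+|y|)^{-\sigma}k(1+|y|)$.

(b) For fixed $y$, $W_{Tt}(y)/D_T\to K_1\Lambda(t)\nu(y)$.

(c) If $|y|=T^{\theta/\alpha}$ with $0<\theta<1$, then
$$\frac{|y|^\sigma W_{Tt}(y)}{D_Tk(T)}\to\Lambda(t)\chi(\theta),$$
where $\chi(\theta)$ is a positive constant times $1-\theta$ if $\gamma=\alpha$, times $\theta$ if $\gamma=d$, and times $1$ otherwise.
\end{lemma}

\pf If $\gamma<\alpha$, then by (\ref{mscale}),
$$W_{Tt}(y)=D_T\int_0^tm^T_r(y/\ell)\,dr .$$
The integrand is at most $C+Cr^{-\gamma/\alpha}$. In (b) and (c) we have $y/\ell\to0$, so it tends to $\pi_r(0)=r^{-\gamma/\alpha}\pi_1(0)$. This proves all three claims.

If $\gamma=\alpha$, then $m_s\le1\wedge(C/s)$, and the substitution $s=T^u$ gives, uniformly in $y$,
$$W_{Tt}(y)=O(1)+\log T\int_0^1m_1^{T^u}(T^{-u/\alpha}y)\,du .$$
The integrand is bounded. For fixed $y$ it tends to $\pi_1(0)$. For $|y|=T^{\theta/\alpha}$ it tends to $\pi_1(0)$ if $u>\theta$, and to $0$ if $u<\theta$. Again all three claims follow.

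If $\gamma>\alpha$, then $\bg>\alpha$, so $\rho$ is integrable at infinity, $W_\infty=G\mu_\gamma$ is bounded, and
$$0\le G\mu_\gamma-W_{Tt}\le CT\rho(T)=C\ell^{-\sigma}k(T)\quad\text{for large }T .$$
For $|\omega|=1$ we have $G\mu_\gamma(\ell\omega)=T\rho(T)\,G\mu^T(\omega)$, and $G\mu^T(\omega)\to G\mu^\infty(\omega)\in(0,\infty)$ by (\ref{muconv}). These functions are radial, so $G\mu_\gamma(y)$ is asymptotic to a positive multiple of $|y|^{-\sigma}k(|y|)$ as $|y|\to\infty$. The claims follow, since $\sigma>0$ and $\theta<1$.\qed

\subsection{Proof of Theorem \ref{low}}

We use the space variable $x=y/\ell$. Write $\hat f_r(x)=\ell^{d-\alpha}f_r(\ell x)$ for $f=\psi,g,w$, and $\hat f_r(x)=\ell^bf_r(\ell x)$ for $f=R,Q$. The inequalities (\ref{sand}) hold for the rescaled functions too. The norming is $A_T=T\rho(T)\ell^{d-b}$, so (\ref{mscale}) and (\ref{eqn}) give
\begin{equation}\label{hat}
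I_T(f)=\int_0^\tau\!\!\int m^T_r\hat f_r\,dx\,dr\quad(f=R,Q),\qquad\hat g-\hat w=\varepsilon_TU_1\hat R,
\end{equation}
where $\varepsilon_T=F_T^{-\beta}\ell^{d-b}$. The quotient in (\ref{lowcond}) equals $\varepsilon_T^q$, hence $\varepsilon_T\to0$.

\medskip
\noindent{\bf The majorant.} We have $q(d-\alpha)^++\sigma<d$, by (\ref{dc}) if $d>\alpha$ and trivially otherwise. Hence there are $a\in[0,d]$ and $a'\in[0,\bg]$ such that
$$a>d-\alpha,\qquad a'>\bg-\alpha,\qquad qa+a'<d .$$
Put $\kappa=(d-a)/\alpha$ and $\kappa'=(\bg-a')/\alpha$, which both lie in $[0,1)$, and let $h(x)=|x|^{-a}\wedge|x|^{-d}$. Then
\begin{equation}\label{hint}
\int(1+|x|^{-a'})\,h(x)^q\,dx<\infty .
\end{equation}
For $0\le\varphi\in\cS$, $0<r\le\tau$ and $T\ge1$,
\begin{equation}\label{three}
\ell^d\,\cT_{Tr}\varphi(\ell x)\le Cr^{-\kappa}h(x),\qquad\ell^{d-\alpha}\varphi(\ell x)\le Ch(x),\qquad m^T_r(x)\le Cr^{-\kappa'}(1+|x|^{-a'}).
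\end{equation}
The first and third bounds come from (\ref{phi}) and (\ref{m}). The second holds because $\varphi\le Ch$ and $d\ge a>d-\alpha$.

Suppose that $\psi\le\varphi\one_{[s,t)}$ with $0\le s<t\le\tau$. Since
\begin{equation}\label{ghat}
\hat g_r(x)=\int_r^\tau\ell^d\,\cT_{T(u-r)}\psi_u(\ell x)\,du,
\end{equation}
we get $\hat g_r\le CJ(r)h$, where $J(r)=\int_s^t\one_{\{u>r\}}(u-r)^{-\kappa}du\le C(t-s)^{1-\kappa}$. Also $\hat\psi_r\le C\one_{[s,t)}(r)h$. Therefore
\begin{equation}\label{major}
\hat Q_r(x)\le C(t-s)^{(1-\kappa)\beta}\big(J(r)+\one_{[s,t)}(r)\big)h(x)^q ,
\end{equation}
with $C$ independent of $s$ and $t$.

\medskip
\noindent{\bf Identification of the limit.} Let $\psi$ be a step function. By (\ref{major}) with $s=0$ and $t=\tau$, we have $\hat R\le\hat Q\le Ch^q$. So $I_T(Q)$ is bounded, and (\ref{hat}) gives
$$\|\hat g-\hat w\|_{L^1([0,\tau]\times\R^d)}\le\varepsilon_T\,\tau\,\|\hat R\|_{L^1([0,\tau]\times\R^d)}\le C\varepsilon_T\to0 .$$
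For $x\ne0$ we have $\hat\psi_r(x)\to0$ and, by (\ref{phi}) and (\ref{ghat}),
$$\hat g_r(x)\to g^\infty_r(x):=\int_r^\tau p_{u-r}(x)\langle\lambda,\psi_u\rangle\,du .$$
Hence every sequence $T\to\infty$ has a subsequence along which $\hat w\to g^\infty$ almost everywhere. Along it $\hat R\to c(g^\infty)^q$ almost everywhere, by (\ref{sand}). Dominated convergence, justified by (\ref{hint}) and (\ref{three}), yields
$$\lim_{T\to\infty}I_T(R)=c\int_0^\tau\!\!\int\pi_r(x)\,g^\infty_r(x)^q\,dx\,dr<\infty .$$
Here $\pi_r=K_0\,p_r*|\cdot|^{-\gamma}$ if $\gamma<d$, and $\pi_r=K_0\,p_r$ if $\gamma\ge d$. Finiteness of the integral for $\psi=\varphi\one_{[0,t)}$ shows that $\xi$, respectively $\zeta$, is well defined. By (\ref{lapM}), the limit is the log-Laplace transform required in Lemma \ref{reduce} for $K\lambda\xi$, respectively $K\lambda\zeta$, with $K^q=cK_0|\cos(\pi q/2)|$. This proves $\Rightarrow_f$.

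\medskip
\noindent{\bf Tightness.} Let $\psi=\varphi\one_{[s,t)}$ with $\varphi\ge0$, and put $\phi(t)=\int_0^tu^{-\kappa'}du$. Then $t-s\le C(\phi(t)-\phi(s))$, and
$$\int_0^\tau r^{-\kappa'}J(r)\,dr=C\int_s^tu^{1-\kappa-\kappa'}du\le C(\phi(t)-\phi(s)).$$
Insert (\ref{major}) and the third bound of (\ref{three}) into (\ref{hat}), and use (\ref{hint}) and (\ref{tail}). The result is
$$P(|\langle X_T(t)-X_T(s),\varphi\rangle|\ge\delta)\le C\delta^{-q}(\phi(t)-\phi(s))^{1+(1-\kappa)\beta}.$$
By taking differences this extends to all $\varphi\in\cS$, and (F3) completes the proof.\qed

\subsection{Proof of Theorems \ref{crit} and \ref{high}}

If $d\ge d_c$, then (\ref{dc}) implies $d>\alpha$ and $b\ge d-\sigma\ge\alpha$. Fix a step function $\psi$. By (\ref{Gphi}), both $\psi$ and $g$ are at most $C(1+|y|)^{\alpha-d}$, so
\begin{equation}\label{Qb}
R_r(y)\le Q_r(y)\le C(1+|y|)^{-b}.
\end{equation}
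The right-hand side is comparable to the density of $\mu_b$. Thus, if $W^{(b)}$ denotes $W$ with $\gamma$ replaced by $b$, equation (\ref{eqn}) gives $0\le g-w\le CF_T^{-\beta}W^{(b)}_{T\tau}$.

Call a compact subset of $[0,\tau]$ \emph{good} if it contains none of the positive endpoints $s_j,t_j$ of $\psi$. For a good set there is $\delta>0$ such that $\psi_u=\psi_r$ whenever $r$ is in the set and $r\le u\le r+\delta$. Since $g_r=\int_0^\infty\cT_s\psi_{r+s/T}\,ds$, it follows that $|g_r-G\psi_r|\le C\int_{T\delta}^\infty s^{-d/\alpha}ds$. Consequently, for $r$ in a good set,
\begin{equation}\label{freeze}
|w_r(y)-G\psi_r(y)|\le CT^{1-d/\alpha}+CF_T^{-\beta}W^{(b)}_{T\tau}(y).
\end{equation}

The time integrals will be handled by the following remark, which holds because $\Lambda$ is continuous on $(0,\infty)$.

\smallskip
\noindent($*$) Let $\Lambda_T$ be measures on $[0,\tau]$ with $\Lambda_T([0,t])\to L\,\Lambda(t)$ for all $t\in(0,\tau]$ and some constant $L$. Let $f^T$ be uniformly bounded functions which converge, uniformly on good sets, to a function $f$ of the form $f(r)=\Theta(\psi_r)$. Then $\int f^Td\Lambda_T\to L\int f\,d\Lambda$.

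\medskip
\noindent{\bf High dimensions.} We keep $y$ fixed and write
$$I_T(R)=\int\Big[\int_0^\tau R_r(y)\,\frac{Tm_{Tr}(y)}{D_T}\,dr\Big]dy .$$
By (\ref{Qb}) and Lemma \ref{W}(a), the bracket is at most $C(1+|y|)^{-b-\sigma}k(1+|y|)$, also when $R$ is replaced by $Q$. This bound is integrable because $b+\sigma>d$.

Here $b>\alpha$, so $W^{(b)}$ is bounded by Lemma \ref{W}(a). As $F_T\to\infty$, (\ref{freeze}) shows that
$$R_r(y)\to c\,(G\psi_r(y))^q+c_\beta\,\psi_r(y)\,G\psi_r(y)$$
uniformly on good sets. Lemma \ref{W}(b), ($*$) and dominated convergence give
\begin{equation}\label{highlim}
\lim_{T\to\infty}I_T(R)=\int\mathcal E(\psi_r)\,d\Lambda(r),\qquad\mathcal E(\varphi)=K_1\int\big[c\,(G\varphi)^q+c_\beta\,\varphi\,G\varphi\big]d\nu .
\end{equation}

It remains to recognize this limit. If $\beta<1$, then by (\ref{lapM}) $\mathcal E(\varphi)$, $\varphi\ge0$, is the log-Laplace transform of a constant multiple of $\int_{[0,1]\times\R^d}\nu^{1/q}G\varphi\,dM$. If $\beta=1$, then $\mathcal E$ is a quadratic form. On the cone of non-negative functions it is convex, being a limit of log-Laplace transforms, and this cone spans $\cS$. So $\mathcal E\ge0$, and $\mathcal E$ is the log-Laplace functional of a centered Gaussian field. In both cases the field is continuous in $\varphi$, and by Minlos' theorem it defines an infinitely divisible law on $\cS'$. The associated L\'evy process, taken at time $\Lambda(t)$, is the process $X$ of (\ref{highlaw}), and its log-Laplace functional is (\ref{highlim}). Lemma \ref{reduce} now proves Theorem \ref{high}.\qed

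\noindent{\bf Critical dimension.} Now $d-b=\sigma$ and $A_T=D_Tk(T)\log T$. We first discard two regions. By (\ref{Qb}) and Lemma \ref{W}(a), the contribution of $\{|y|<1\}$ to $I_T(Q)$ is at most $CD_T/A_T\le C/\log T$. On $\{|y|>\ell\}$ we have $m_{Tr}\le C\rho(T)$ by (\ref{mscale}) and (\ref{m}), and $Q\le C(T|y|^{-d})^q$ by (\ref{phi}). So this region contributes at most
$$\frac{CT\rho(T)\,T^q\ell^{-d\beta}}{A_T}=\frac{CT\rho(T)\ell^{\sigma}}{A_T}=\frac{CT^{(1-\bg/\alpha)^+}k(T)}{A_T}\le\frac C{\log T}.$$

In the remaining region we substitute $y=T^{\theta/\alpha}\omega$ with $0<\theta<1$ and $|\omega|=1$. Then $dy=\alpha^{-1}(\log T)\,|y|^{b+\sigma}\,d\omega\,d\theta$, and
$$I_T(R)=o(1)+\frac1\alpha\int_0^1\!\!\int_{|\omega|=1}\Big[\int_0^\tau|y|^bR_r(y)\,\frac{|y|^\sigma\,Tm_{Tr}(y)}{D_Tk(T)}\,dr\Big]d\omega\,d\theta .$$
By (\ref{Qb}) and Lemma \ref{W}(a) the bracket is bounded, also when $R$ is replaced by $Q$.

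Fix $\theta$ and $\omega$. Since $\alpha\le b\le d$, Lemma \ref{W}(a) with $\gamma$ replaced by $b$ gives $W^{(b)}_{T\tau}(y)\le C|y|^{\alpha-b}\log T$. Hence (\ref{freeze}) yields, on good sets,
$$|y|^{d-\alpha}|w_r(y)-G\psi_r(y)|\le CT^{-(1-\theta)(d/\alpha-1)}+CF_T^{-\beta}\,T^{\theta\sigma/\alpha}\log T,$$
which tends to $0$ by (\ref{critcond}). Moreover $|y|^b\psi g^\beta\le C|y|^{d-\alpha}\psi\to0$. By (\ref{sand}) and (\ref{Gphi}),
$$|y|^bR_r(y)\to c\,(C_{\alpha,d}\langle\lambda,\psi_r\rangle)^q$$
uniformly on good sets. Lemma \ref{W}(c), ($*$) and bounded convergence give
$$\lim_{T\to\infty}I_T(R)=\frac{c\,C_{\alpha,d}^q}{\alpha}\int_{|\omega|=1}d\omega\int_0^1\chi(\theta)\,d\theta\int\langle\lambda,\psi_r\rangle^q\,d\Lambda(r).$$
By (\ref{lapM}) this is the log-Laplace functional of $K\lambda S(\Lambda(\cdot))$ for a suitable $K>0$. Lemma \ref{reduce} proves Theorem \ref{crit}.\qed

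\subsection{Proof of Theorem \ref{super}}

The superprocess has the same mean as the particle system. The Laplace transform of its weighted occupation time, with weight $\psi_{s/T}/F_T$, is $\exp\{-H_T\langle\mu_\gamma,v_0\rangle\}$, where $v\ge0$ solves $v=U_T[\psi/F_T-cv^q]$ (see \cite{Li}, and \cite{I} for weights constant in time). This is (\ref{veq}) without the term $\psi v/F_T$, and the bound $v\le1$ was used only for that term. So Lemma \ref{basic} holds with $R=cw^q$. The rest of the argument is unchanged, except that the term containing $c_\beta$ is absent from (\ref{highlim}).\qed

\end{document}
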